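\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\def\bT{\mathbb T}
\def\cL{\mathcal L}
\def\cE{\mathcal E}
\def\cV{\mathcal V}
\def\sD{\mathscr D}
\def\sT{\mathscr T}
\def\sN{\mathsf N}
\def\sM{\mathsf M}
\def\lin{\mathrm{lin}}
\def\ini{\mathrm{in}}

\begin{document}
\allowdisplaybreaks

\title[Rayleigh-Taylor instability and generic overturning]{Instability at every viscosity and generic overturning for the Rayleigh-Taylor system with Navier-slip boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
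We study the nonhomogeneous incompressible Navier-Stokes equations with gravity in the slab $2\pi L\bT\times(-1,1)$, with Navier-slip or no-slip walls. The viscosity and the slip coefficients are arbitrary, and the density profile $\rho_0(x_2)$ is only assumed to be bounded above and away from zero. If $\rho_0$ is not nonincreasing, we construct growing normal modes at every nonzero wave number, infinitely many when $\rho_0$ is continuous. We then prove that every perturbation whose linearized evolution grows exponentially, however slowly, produces nonlinear instability in logarithmic time, and that the data which stay near the equilibrium form a closed nowhere dense set. This yields a necessary and sufficient condition for nonlinear stability. When the viscous dissipation is coercive, we also follow the flow beyond the escape time: every solution converges weakly to a single hydrostatic state, and for a residual set of data of any size this state is stably stratified.
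\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A heavy fluid can rest on top of a light one, but gravity amplifies small displacements of this configuration. This is the Rayleigh--Taylor (RT) instability, whose classical linear theory is described in \cite[Chap. X]{Cha61}. For smooth density profiles, nonlinear instability was proved by Hwang and Guo \cite{HG03} for inviscid fluids, and by Jiang, Jiang and Ni \cite{JJN13} and Jiang and Jiang \cite{JJ14} for viscous ones. Lafitte and Nguyen \cite{LN20} found infinitely many viscous growing modes, and Lin, Wang and Zeng \cite{LWZ26} recently constructed unstable manifolds in the inviscid case.

We work in $\Omega=2\pi L\bT\times(-1,1)$, $L>0$, with walls $\Sigma_\pm=\{x_2=\pm1\}$. The density $\rho$, the velocity $u$ and the pressure $P$ solve
\begin{equation}\label{EqNS}
\begin{cases}
\partial_t\rho+\Div(\rho u)=0,\\
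\rho(\partial_tu+u\cdot\nabla u)+\nabla P=\mu\Delta u-g\rho\vec e_2,\\
\Div u=0,
\end{cases}
\end{equation}
where $\mu,g>0$, together with the Navier-slip conditions
\begin{equation}\label{EqBC}
u_2=0,\qquad \mu\partial_2u_1=\pm\xi_\pm u_1\qquad\text{on }\Sigma_\pm.
\end{equation}
We allow all $\Xi=(\xi_-,\xi_+)\in[-\infty,+\infty)^2$. A negative coefficient models friction, a positive one feeds energy into the flow, and the value $-\infty$ stands for the no-slip condition. A \emph{profile} is a function $\rho_0\in L^\infty((-1,1))$ with positive essential infimum. Each profile gives a steady state $(\rho_0(x_2),0)$. Monotonicity of profiles is understood up to null sets.

Our starting point is the work of Nguyen \cite{Ngu22}, where $\rho_0\in C^1$, $\rho_0'>0$ and $\xi_\pm\geq0$. For $k\in L^{-1}\mathbb Z\setminus\{0\}$, set
\[
\mu_c(k,\Xi)=\max_{\phi\in H^2\cap H^1_0}\frac{\xi_-\phi'(-1)^2+\xi_+\phi'(1)^2}{\int_{-1}^1((\phi'')^2+2k^2(\phi')^2+k^4\phi^2)\,dx_2},\qquad \mu_c(\Xi)=\sup_k\mu_c(k,\Xi).
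\]
Theorem 2.1 of \cite{Ngu22} gives infinitely many growing modes of wave number $k$ when $\mu>\mu_c(k,\Xi)$. Theorem 2.2 there gives nonlinear instability when $\mu>3\mu_c(\Xi)$. It applies to combinations of modes with one wave number, whose coefficients satisfy a domination condition and whose leading rate exceeds two thirds of the maximal rate $\Lambda$. Earlier, Ding, Ji and Li \cite{DJL20} had stated nonlinear instability for every $\mu>0$, for smooth profiles and one specially chosen perturbation; their error estimate is questioned in \cite[Appendix D]{Ngu22}. We use neither argument. The case of constant density is studied in \cite{DLX18,Ngu25}.

Our first goal is to remove the restrictions on the viscosity, the slip coefficients, the profile and the perturbation. Theorem \ref{ThmLinear} does this for the linear problem. Theorem \ref{ThmNonlinear} shows that every linearly growing perturbation is nonlinearly unstable. The method of Guo and Strauss \cite{GS95} and Grenier \cite{Gre00}, and its extension to general perturbations by Guo, Hallstrom and Spirn \cite{GHS07}, relies on the fastest modes being dominant. We do not need this.

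Our second goal is to decide how common the instability is and where it leads. Theorem \ref{ThmGeneric} says that an open dense set of data leaves a fixed neighborhood of the equilibrium. Theorem \ref{ThmOverturn} says, in the dissipative case, that every solution has a single weak limit, and that generically the heavy fluid ends up below. The closest result we know is due to Jiang and Wang \cite{JW25}, for no-slip walls. They prove that the velocity decays, that the weak limit points of the density form a connected set of hydrostatic states, and that certain small RT perturbations release a definite amount of potential energy. They obtain stably stratified limits under additional hypotheses on the solution. For related models, see \cite{DWZZ18} for large data and \cite{DGL23,Par24} for data near a stable profile. To our knowledge, uniqueness of the weak limit for large data and its generic stability are new, also for no-slip walls.

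The main tool is a cone estimate for the difference of two solutions, Proposition \ref{PropCone}. We measure the density difference in the dual of $W^{1,4/3}$, and essentially the same norm is used for continuous dependence in \cite{JW25}. In this norm no derivative is lost, and the density need only be \emph{weakly} close to a bounded profile. This is exactly the information available at large times. To pull the conclusion back to the initial time we prove backward uniqueness for the adjoint equations. Invariant cones and this use of backward uniqueness are classical for semilinear parabolic equations \cite{Hen81}, and the logarithmic convexity argument goes back to \cite{AN67,BT73}.

Section \ref{SectMain} contains the statements and Section \ref{SectPrelim} the preliminary material. The linear result is proved in Section \ref{SectLinear}, the nonlinear one in Section \ref{SectNonlinear}, and the two generic results in Section \ref{SectGeneric}. The appendices treat global existence and the stability criterion.

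\section{Main results}\label{SectMain}

\subsection{The governing equations}

Integrals without a domain are over $\Omega$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. Let $H$ be the space of divergence-free fields in $L^2$ with $v_2=0$ on $\Sigma_\pm$. Let $V$ be the space of fields in $H\cap H^1$ that vanish on the no-slip walls, if there are any. Let $W$ be the space of fields in $V\cap H^2$ satisfying \eqref{EqBC}. The dissipation form is
\[
a(v,\phi)=\mu\int\nabla v:\nabla\phi-\sum_\pm\xi_\pm\int_{\Sigma_\pm}v_1\phi_1\,dx_1,
\]
where no-slip walls are omitted from the sum. By the trace inequality, there is $c_a$ such that
\begin{equation}\label{Garding}
a(v,v)\geq\frac\mu2\|v\|_{H^1}^2-c_a\|v\|^2\qquad(v\in V).
\end{equation}
We let $Z$ be the dual of $W^{1,4/3}(\Omega)$. The embedding $L^2\subset Z$ is compact and has dense range. The norm of $(r,w)\in Z\times H$ is $\|r\|_Z+\|w\|$.

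A \emph{datum} is a pair $(\rho^\ini,u^\ini)\in L^\infty(\Omega)\times W$ with $\operatorname{ess\,inf}\rho^\ini>0$. It generates a unique global solution (Proposition \ref{PropGlobal}). With $\dot u=\partial_tu+u\cdot\nabla u$, the momentum equation reads
\begin{equation}\label{EqWeak}
\int\rho(\dot u+g\vec e_2)\cdot\phi+a(u,\phi)=0\qquad(\phi\in V).
\end{equation}

Given a profile $\rho_0$, we define the symmetric forms
\[
m(v,\phi)=\int\rho_0\,v\cdot\phi,\qquad b(v,\phi)=-g\int\rho_0\nabla v_2\cdot\phi=-g\int\rho_0\,\partial_2(v_2\phi_2).
\]
The equations linearized at $(\rho_0,0)$ are
\begin{equation}\label{EqLin}
\partial_t\sigma+\Div(\rho_0u)=0,\qquad \frac d{dt}m(u,\phi)+a(u,\phi)=-g\langle\sigma,\phi_2\rangle\quad(\phi\in V).
\end{equation}
They are uniquely solvable with $(\sigma,u)\in C([0,\infty);Z\times H)$ and $u\in L^2_{\rm loc}(V)$, by Galerkin's method. A \emph{normal mode} is a solution $e^{\lambda t}(-\lambda^{-1}\Div(\rho_0v),v)$ with $\lambda\in\mathbb C\setminus\{0\}$ and $v\neq0$. This means that
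\begin{equation}\label{EqMode}
Q_\lambda(v,\phi):=\lambda^2m(v,\phi)+\lambda a(v,\phi)-b(v,\phi)=0\qquad(\phi\in V).
\end{equation}
We then call $\lambda$ a \emph{characteristic value}. We let $\Lambda\geq0$ be the supremum of $0$ and of the real parts of all characteristic values. A mode has \emph{wave number} $k\in L^{-1}\mathbb Z\setminus\{0\}$ if $v$ belongs to the space $V_k$ of fields in $V$ of the form
\[
v=\big(-k^{-1}\sin(kx_1)\phi'(x_2),\ \cos(kx_1)\phi(x_2)\big).
\]
If $\rho_0$ is Lipschitz, then \eqref{EqMode} says for such $v$ that $\phi\in H^4((-1,1))$ and
\[
\begin{cases}
\lambda^2(k^2\rho_0\phi-(\rho_0\phi')')+\lambda\mu(\phi^{(4)}-2k^2\phi''+k^4\phi)=gk^2\rho_0'\phi,\\
\phi(\pm1)=0,\qquad\mu\phi''(\pm1)=\pm\xi_\pm\phi'(\pm1).
\end{cases}
\]
This is the problem studied in \cite{Ngu22}.

We call $(\rho,u)$ \emph{even} if $\rho,u_2$ are even and $u_1$ is odd in $x_1$. The flow preserves this symmetry, and all the data of \cite{Ngu22} have it. The four theorems below hold, with the same proofs, in two settings. In the \emph{general setting} no symmetry is imposed. In the \emph{even setting} every space is replaced by its even subspace, and $\Lambda$ refers to even modes only. The even setting excludes the shear flows $\theta(x_2)\vec e_1$, which can grow independently of gravity.

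\subsection{Main results}

Throughout, $\mu>0$ and $\Xi$ are arbitrary.

\begin{theorem}\label{ThmLinear}
Let $k\in L^{-1}\mathbb Z\setminus\{0\}$. Suppose that the profile $\rho_0$ fails to be nonincreasing on each of $n$ disjoint open intervals. Then there are $n$ linearly independent modes of wave number $k$ with characteristic values $\lambda_1\geq\dots\geq\lambda_n>0$.

If $\rho_0$ is continuous and not nonincreasing, this gives an infinite sequence with $\lambda_n\to0$. If moreover $\rho_0$ is nondecreasing, the sequence contains every characteristic value of wave number $k$ with positive real part.
\end{theorem}

\begin{theorem}\label{ThmNonlinear}
Let $\rho_0$ be a profile. Let $u^\lin$ be the velocity of the solution of \eqref{EqLin} with initial value $(\sigma_0,u_0)\in L^\infty\times W$, and assume that
\[
\lambda:=\limsup_{t\to\infty}t^{-1}\log\|u^\lin(t)\|>0.
\]
For small $\delta>0$, let $(\rho^\delta,u^\delta)$ solve \eqref{EqNS}--\eqref{EqBC} with datum $(\rho_0+\delta\sigma_0,\delta u_0)$.
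\begin{enumerate}
\item There is $\epsilon_0>0$ such that $T^\delta=\inf\{t:\|u^\delta(t)\|\geq\epsilon_0\}$ is finite for all small $\delta$, and
\[
\frac1{\max(\lambda,\Lambda/2)}\leq\liminf_{\delta\to0}\frac{T^\delta}{|\log\delta|}\leq\limsup_{\delta\to0}\frac{T^\delta}{|\log\delta|}\leq\frac1\lambda.
\]
\item Suppose that $\lambda>\Lambda/2$ and $e^{-\lambda t}u^\lin(t)\to u_*\neq0$ in $H$. Then there are $m_0,t_0,\epsilon_1>0$ such that
\[
m_0\delta e^{\lambda t}\leq\|u^\delta(t)\|\leq m_0^{-1}\delta e^{\lambda t}\qquad\text{whenever }t\geq t_0\text{ and }\delta e^{\lambda t}\leq\epsilon_1.
\]
If $\Div(\rho_0u_*)\neq0$, the lower bound also holds for $\|\rho^\delta(t)-\rho_0\|_{L^1}$.
\end{enumerate}
\end{theorem}

For Lipschitz $\rho_0$, part (1) applies to \emph{every} nonzero finite combination of the modes of Theorem \ref{ThmLinear}, with any wave numbers and coefficients. Part (2), in the even setting, contains \cite[Theorem 2.2]{Ngu22}. It replaces $\mu>3\mu_c(\Xi)$ by $\mu>0$, lowers the required rate to $\Lambda/2$, and needs no condition on the coefficients.

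\begin{remark}
The constant $\epsilon_0$ must depend on the perturbation. An even solution with period $2\pi/k$ in $x_1$ satisfies $\|u\|\leq k^{-1}\|\nabla u\|$. For large $k$, \eqref{Garding} and the energy identity \eqref{E0} then give $\sup_t\|u(t)\|\leq C(\|u^\ini\|+k^{-2})$.
\end{remark}

For the next two results, $\sD$ is any Banach space that is continuously embedded in $L^\infty\times W$ and dense in $Z\times H$. Examples are $L^\infty\times W$ and $C^j(\overline\Omega)\times(W\cap H^j)$, $j\geq2$. The data in $\sD$ form an open subset $\sD_+$.

\begin{theorem}\label{ThmGeneric}
Let $K^{-1}\leq\rho_0\leq K$ be a profile with $\Lambda>0$, for instance one that is not nonincreasing. There is $\epsilon_0=\epsilon_0(\rho_0,K)>0$ with the following property. For every $t_0\geq0$, the set $\sT(\rho_0,K,t_0)$ of data in $\sD$ such that $K^{-1}\leq\rho^\ini\leq K$ and
\[
\|\rho(t)-\rho_0\|_Z+\|u(t)\|\leq\epsilon_0\qquad\text{for all }t\geq t_0
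\]
is closed and nowhere dense in $\sD$.
\end{theorem}

We say that $a$ is \emph{coercive} if $a(v,v)\geq c\|v\|_{H^1}^2$ on $V$ for some $c>0$. In the general setting this holds when $\xi_\pm\leq0$ are not both zero. In the even setting it holds when $\xi_\pm\leq0$. It also holds there when $\xi_\pm\geq0$ and $\mu>\mu_c(\Xi)$, since expanding in the spaces $V_k$ gives $a(v,v)\geq(\mu-\mu_c(\Xi))\|\nabla v\|^2$. We write $\overline f$ for the mean of $f$ over $\Omega$.

\begin{theorem}\label{ThmOverturn}
Assume that $a$ is coercive.
\begin{enumerate}
\item For every datum there is a profile $\rho_\infty$ such that, as $t\to\infty$, $u(t)\to0$ in $H^1$ and $\rho(t)\to\rho_\infty(x_2)$ weakly-$*$ in $L^\infty(\Omega)$.
\item For all data in $\sD_+$ outside a meagre set, $\rho_\infty$ is nonincreasing. For these data and every nondecreasing profile $\rho_0$,
\begin{equation}\label{Distance}
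\lim_{t\to\infty}\|\rho(t)-\rho_0\|^2\geq\|\rho^\ini-\overline{\rho^\ini}\|^2+\|\rho_0-\overline{\rho_0}\|^2.
\end{equation}
\end{enumerate}
\end{theorem}

Thus a generic small perturbation of an increasing profile moves away from it by an explicit amount, independent of $\mu$. The exceptional sets in both theorems are needed, because unstable equilibria are themselves solutions.

Finally, call $(\rho_0,0)$ \emph{stable} if, for every $K$, the quantity $\sup_t(\|\rho(t)-\rho_0\|+\|u(t)\|)$ tends to zero with $\|\rho^\ini-\rho_0\|+\|u^\ini\|$ among data with $K^{-1}\leq\rho^\ini\leq K$.

\begin{corollary}\label{CorCriterion}
In the general setting, $(\rho_0,0)$ is stable if and only if $\rho_0$ is nonincreasing and $a(v,v)\geq0$ on $V$. For finite $\xi_\pm$, the last condition is equivalent to $\xi_\pm\leq\mu/2$ and $2\xi_+\xi_-\geq\mu(\xi_++\xi_-)$.
\end{corollary}

Two questions are not settled here. We do not determine the exact escape time when $\lambda<\Lambda/2$. We also do not exclude mixing at infinite time, so $\rho_\infty$ is not claimed to be a rearrangement of $\rho^\ini$.

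\section{Preliminaries}\label{SectPrelim}

From now on all densities take values in $[K^{-1},K]$. Constants may depend on $K,g,\mu,\Xi,L$, and on the profile $\rho_0$ and the exponent $\gamma$ when these are present. We often use
\begin{equation}\label{Product}
\|f_1f_2\|_{W^{1,4/3}}\leq C\|f_1\|_{H^1}\|f_2\|_{H^1},\qquad\|f\|_{L^4}^2\leq C\|f\|\,\|f\|_{H^1}.
\end{equation}
We also use the classical regularity theorem for the Stokes system \cite{ADN64,AR14}. If $p\in\{2,4\}$, $f\in L^p$, $v\in V$ and $a(v,\phi)=\int f\cdot\phi$ for all $\phi\in V$, then $v\in W$ and
\begin{equation}\label{Stokes}
\|v\|_{W^{2,p}}\leq C(\|f\|_{L^p}+\|v\|_{H^1}).
\end{equation}

\subsection{Global solutions}

The next two statements are proved in Appendix \ref{AppGlobal}.

\begin{proposition}\label{PropGlobal}
Each datum generates a unique global solution with bounded density and
\[
u\in L^\infty_{\rm loc}([0,\infty);W)\cap L^2_{\rm loc}([0,\infty);W^{2,4}),\qquad\partial_tu\in L^\infty_{\rm loc}([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V).
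\]
The density is transported by the flow of $u$, which consists of measure-preserving $C^1$ diffeomorphisms. Moreover,
\begin{equation}\label{E0}
\frac12\frac d{dt}\int\rho|u|^2+a(u,u)=-g\int\rho u_2=-g\frac d{dt}\int\rho x_2.
\end{equation}
As long as $\|u\|\leq R$, the function $\cE=\frac12a(u,u)+g\int\rho u_2$ satisfies
\begin{equation}\label{E1}
\cE'+c\|\partial_tu\|^2\leq C_R(1+\|u\|_{H^1}^2)\|u\|_{H^1}^2.
\end{equation}
\end{proposition}

For a solution $(\rho,u)$ we set
\[
h(t)=\|u(t)\|_{W^{1,\infty}}+\|\dot u(t)\|_{H^1}.
\]
By Proposition \ref{PropGlobal}, $h\in L^2_{\rm loc}([0,\infty))$.

\begin{lemma}\label{LemSmall}
If $\|u(t)\|\leq\epsilon\leq1$ for all $t\geq t_0$, then for almost all $t\geq t_0+2$,
\[
\|u(t)\|_{H^1}^2+\|\partial_tu(t)\|^2\leq C\epsilon,\qquad\|u(t)\|_{H^2}\leq C,\qquad\|h\|_{L^2(t,t+1)}\leq C\epsilon^{1/6}.
\]
The constant $C$ is independent of $t_0$ and of the solution.
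\end{lemma}

\subsection{The adjoint of the linearized operator}

Equip $H$ with the inner product $m$, and let $\Pi:L^2\to H$ be the $m$-orthogonal projection. Let $A$ be the self-adjoint operator given by $m(Av,\phi)=a(v,\phi)$. Its domain is $W$ by \eqref{Stokes}, and its eigenfunctions $\varphi_j$ form an orthonormal basis of $H$. On $X=H^1(\Omega)\times H$, define
\[
\cL(\psi,v)=(-gv_2,\ \Pi\nabla\psi-Av),\qquad D(\cL)=H^1\times W.
\]
Let $X_*$ consist of all $\Phi=(\psi,v)\in D(\cL^2)$ with $\psi\in H^2$, normed by $\|\Phi\|_*=\|\Phi\|_{D(\cL^2)}+\|\psi\|_{H^2}$. Then
\begin{equation}\label{StarNorm}
\|\psi\|_{H^2}+\|v\|_{H^2}+\|\Pi\nabla\psi-Av\|_{H^2}\leq C\|\Phi\|_*.
\end{equation}
Note that $\Phi_j:=(0,\varphi_j)$ belongs to $X_*$. We call $\gamma>0$ \emph{admissible} if it is not the real part of a characteristic value.

\begin{lemma}\label{LemSpectral}
The operator $\cL$ generates an analytic semigroup on $X$. Its nonzero spectrum is the set of characteristic values. For each $\gamma>0$, only finitely many of them have real part at least $\gamma$, and these have finite algebraic multiplicity.

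Let $\gamma$ be admissible. Let $P_\gamma$ be the spectral projection for $\{\re\lambda>\gamma\}$ and $E_\gamma$ its range. Then $E_\gamma\subset X_*$, and there are $0<\gamma_-<\gamma<\gamma_+$ such that for $t\geq0$,
\begin{align}
\|e^{t\cL}(1-P_\gamma)\Phi\|_X&\leq Ce^{\gamma_-t}\|\Phi\|_X,&\|e^{t\cL}(1-P_\gamma)\Phi\|_*&\leq Ce^{\gamma_-t}\|\Phi\|_*,\label{Slow}\\
\|e^{-t\cL}\Phi\|_*&\leq Ce^{-\gamma_+t}\|\Phi\|_X&&\text{if }\Phi\in E_\gamma.\label{Fast}
\end{align}
\end{lemma}

\begin{proof}
The operator $(\psi,v)\mapsto(0,-Av)$ is self-adjoint and bounded above. The rest of $\cL$ has relative bound zero, since $\|v\|_{H^1}\leq\kappa\|Av\|+C_\kappa\|v\|$ for all $\kappa>0$. Hence $\cL$ generates an analytic semigroup \cite[Section III.2]{EN00}.

For $\lambda\neq0$, the equation $(\lambda-\cL)(\psi,v)=(f,F)$ is equivalent to $\psi=\lambda^{-1}(f-gv_2)$ and
\[
B(\lambda)v:=(\lambda+A)v+\lambda^{-1}g\Pi\nabla v_2=F+\lambda^{-1}\Pi\nabla f.
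\]
We have $\lambda m(B(\lambda)v,\phi)=Q_\lambda(v,\phi)$. The operators $B(\lambda):W\to H$ are holomorphic in $\lambda\neq0$. They are compact perturbations of an isomorphism, and they are invertible for large $\lambda>0$ by \eqref{Garding}. By the analytic Fredholm theorem, $B(\lambda)^{-1}$ is meromorphic in $\mathbb C\setminus\{0\}$ with principal parts of finite rank. The same is then true of the resolvent of $\cL$. Since the spectrum lies in a sector opening to the left, the first assertions follow.

The growth bound of an analytic semigroup equals its spectral bound. This gives the first estimate in \eqref{Slow}, and hence the same estimate in $D(\cL^2)$. The first component of an orbit is $\psi(0)-g\int_0^tv_2\,ds$, so it obeys this estimate in $H^2$ if $\psi(0)\in H^2$. Finally, $E_\gamma=\cL E_\gamma$ is contained in $(H^2\times H)\cap D(\cL^2)=X_*$ and is finite dimensional. This completes \eqref{Slow} and gives \eqref{Fast}.
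\end{proof}

The projection $P_\gamma$ is real, and we use only real elements of $E_\gamma$. For $\gamma>\Lambda$ we have $P_\gamma=0$. If $(\sigma,u)$ solves \eqref{EqLin} with initial value $(\sigma_0,u_0)$, then testing with $e^{(t-s)\cL}\Phi$ gives
\begin{equation}\label{LinDuality}
\langle\sigma(t),\psi\rangle+m(u(t),v)=\ell(e^{t\cL}\Phi),\qquad\ell(\psi,v):=\langle\sigma_0,\psi\rangle+m(u_0,v),
\end{equation}
for all $\Phi=(\psi,v)\in X$.

\section{Linear instability}\label{SectLinear}

As in the modified variational method of Guo and Tice \cite{GT10}, we first freeze $\lambda$. The form $Q_\lambda$ is bounded below for every $\lambda>0$, so no coercivity of $a$ is required.

\begin{proof}[Proof of Theorem \ref{ThmLinear}]
We have $|b(v,v)|\leq C\|v\|\,\|v\|_{H^1}$. Together with \eqref{Garding}, this shows that for $\lambda>0$ the form $Q_\lambda$ is closed and bounded below on $V_k$. Its spectrum relative to $m$ is discrete. The min-max values $\nu_1(\lambda)\leq\nu_2(\lambda)\leq\dots$ are continuous in $\lambda>0$, and they are all positive for large $\lambda$.

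On each of the given intervals the distribution $\rho_0'$ is not nonpositive. So there is a test function $f\geq0$ supported there with $-\int_{-1}^1\rho_0f'\,dx_2>0$. Let $\chi$ be a cutoff supported in the same interval and equal to $1$ on the support of $f$. Put $\phi=\chi\sqrt{f+\kappa}$, so that $\phi^2=f+\kappa\chi^2$. For small $\kappa>0$, the corresponding $v\in V_k$ satisfies
\[
b(v,v)=-g\pi L\int_{-1}^1\rho_0(\phi^2)'\,dx_2>0.
\]
The $n$ fields obtained in this way have disjoint supports, so $b$ is positive definite on their span. Hence $\nu_n(\lambda)<0$ for small $\lambda$.

For $j\leq n$, let $\lambda_j$ be the largest zero of $\nu_j$. Then $\lambda_1\geq\dots\geq\lambda_n>0$. If $i$ of these numbers equal $\lambda$, the kernel of $Q_\lambda$ on $V_k$ has dimension at least $i$. The forms $m,a,b$ do not couple different Fourier modes or parities, so the elements of this kernel satisfy \eqref{EqMode}. Modes with distinct characteristic values are linearly independent. This proves the first assertion.

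If $\rho_0$ is continuous and not nonincreasing, the intermediate value theorem provides $n$ suitable intervals for every $n$. Lemma \ref{LemSpectral} forces $\lambda_n\to0$. If moreover $\rho_0$ is nondecreasing, then $b\geq0$. The quadratic equation $Q_\lambda(v,\bar v)=0$, with $\bar v$ the complex conjugate, then has only real roots, so all characteristic values are real. Also $Q_\lambda/\lambda=\lambda m+a-b/\lambda$ is strictly increasing in $\lambda>0$. Hence each $\nu_j$ has exactly one zero, and the list is complete.
\end{proof}

\section{Nonlinear instability}\label{SectNonlinear}

\subsection{The difference functions}

Let $(\rho,u)$ and $(\tilde\rho,\tilde u)$ be two solutions. The function $h$ always refers to the first one. We set
\[
D=(r,w)=(\tilde\rho-\rho,\tilde u-u),\qquad N=\|r\|_Z+\|w\|,\qquad d=\|\tilde\rho-\rho_0\|_Z+\|\tilde u\|.
\]
Subtracting the equations, we find for $\phi\in V$,
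\begin{equation}\label{EqDiff}
\begin{cases}
\partial_tr+\Div(ru)+\Div(\tilde\rho w)=0,\\
\int\tilde\rho(\partial_tw+\tilde u\cdot\nabla w+w\cdot\nabla u)\cdot\phi+a(w,\phi)=-\int r(\dot u+g\vec e_2)\cdot\phi.
\end{cases}
\end{equation}

\begin{lemma}\label{LemDiff}
There holds
\begin{gather}
\frac d{dt}\int\tilde\rho|w|^2+\frac\mu2\|w\|_{H^1}^2\leq C(1+h^2)N^2,\label{D1}\\
\|r(t)\|_Z\leq e^{\int_0^th}\|r(0)\|_Z+C\int_0^te^{\int_s^th}\|w(s)\|_{L^4}\,ds.\label{D2}
\end{gather}
Consequently, with $C_T$ depending only on $T$, $\|h\|_{L^2(0,T)}$ and the fixed parameters,
\begin{equation}\label{Lipschitz}
\sup_{[0,T]}N+\|w\|_{L^2(0,T;H^1)}\leq C_TN(0).
\end{equation}
\end{lemma}

\begin{proof}
Take $\phi=w$ in \eqref{EqDiff}. By \eqref{Product}, the right side is at most $C(1+h)\|r\|_Z\|w\|_{H^1}$, and \eqref{D1} follows from \eqref{Garding}.

Next, let $\psi$ solve $\partial_s\psi+u\cdot\nabla\psi=0$ with $\psi(t)$ smooth. The flow preserves measure, so $\|\psi(s)\|_{W^{1,4/3}}\leq e^{\int_s^th}\|\psi(t)\|_{W^{1,4/3}}$. Since $\frac d{ds}\int r\psi=\int\tilde\rho w\cdot\nabla\psi$, we obtain \eqref{D2}.

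In particular, $\|r(t)\|_Z^2\leq C_T(N(0)^2+\int_0^t\|w\|_{H^1}^2ds)$. Inserting this in \eqref{D1} and applying Gronwall's inequality gives \eqref{Lipschitz}.
\end{proof}

For $\Phi=(\psi,v)\in X$ we define the pairing
\[
[D(t),\Phi]=\int\big(r(t)\psi+\tilde\rho(t)w(t)\cdot v\big).
\]
It is bounded by $CN(t)\|\Phi\|_X$. Write $(\nabla u)^Tv=\sum_iv_i\nabla u_i$. If $\Phi$ depends on time, with $\psi\in C(H^1)\cap W^{1,1}(L^2)$ and $v\in L^2(W)\cap H^1(H)$, then \eqref{EqDiff} and the transport equation for $\tilde\rho$ give
\begin{equation}\label{Identity}
\begin{split}
\frac d{dt}[D,\Phi]={}&\int r\big(\partial_t\psi+u\cdot\nabla\psi-(\dot u+g\vec e_2)\cdot v\big)\\
&+\int\tilde\rho w\cdot\big(\partial_tv+\tilde u\cdot\nabla v-(\nabla u)^Tv+\nabla\psi\big)-a(w,v).
\end{split}
\end{equation}

\begin{lemma}\label{LemDuhamel}
Let $R=hN+d\|w\|_{H^1}$. For $\Phi\in X_*$ and $0\leq s\leq t$,
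\begin{equation}\label{Duhamel}
\big|[D(t),\Phi]-[D(s),e^{(t-s)\cL}\Phi]\big|\leq C\int_s^tR(\tau)\,\|e^{(t-\tau)\cL}\Phi\|_*\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{Identity} to $(\psi,v)(\tau)=e^{(t-\tau)\cL}\Phi$. Then $\partial_\tau\psi=gv_2$ and $\partial_\tau v=-z$, where $z=\Pi\nabla\psi-Av$. Since $a(w,v)=m(w,\nabla\psi-z)$, the right side of \eqref{Identity} equals
\[
\int r(u\cdot\nabla\psi-\dot u\cdot v)+\int\tilde\rho w\cdot(\tilde u\cdot\nabla v-(\nabla u)^Tv)+\int(\tilde\rho-\rho_0)\,w\cdot(\nabla\psi-z).
\]
By \eqref{Product} and \eqref{StarNorm}, these three terms are bounded by $C\|(\psi,v)\|_*$ times
\[
h\|r\|_Z,\qquad\|\tilde u\|\,\|w\|_{L^4}+h\|w\|,\qquad\|\tilde\rho-\rho_0\|_Z\|w\|_{H^1},
\]
respectively.
\end{proof}

\subsection{The cone estimate}

Given $\gamma>0$ and $T>0$, we write
\[
I_t=[\max(0,t-1),t],\qquad\sN=\sup_{0\leq t\leq T}e^{-\gamma t}N(t).
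\]
If $\|h\|_{L^2(I_t)}\leq1$, then \eqref{D1} gives
\begin{equation}\label{LocalH1}
\|w\|_{L^2(I_t;H^1)}\leq C\sup_{I_t}N.
\end{equation}
We first show that finitely many moments of the velocity control the whole difference.

\begin{lemma}\label{LemFinite}
For each $\gamma>0$ there are $J$ and $C$, independent of $T$, with the following property. If $\|h\|_{L^2(I_t)}\leq\min(1,\gamma/2)$ for all $t\leq T$, then
\[
\sN\leq CN(0)+C\max_{j\leq J}\sup_{t\leq T}e^{-\gamma t}\big|[D(t),\Phi_j]\big|.
\]
\end{lemma}

\begin{proof}
Let $\sM=\sup_{t\leq T}e^{-\gamma t}\|w\|_{L^2(I_t;L^2)}$. By \eqref{Product} and \eqref{LocalH1}, $\int_{I_t}\|w\|_{L^4}\,ds\leq Ce^{\gamma t}(\sM\sN)^{1/2}$. Also $\int_s^th\leq1+\gamma(t-s)/2$. Summing over unit intervals in \eqref{D2}, we get
\[
e^{-\gamma t}\|r(t)\|_Z\leq CN(0)+C(\sM\sN)^{1/2}.
\]
By \eqref{D1} and Gronwall's inequality, $\|w(t)\|\leq C\|w(s)\|+C\sup_{I_t}\|r\|_Z$ for $s\in I_t$. We average over $s$ if $t\geq1$, and take $s=0$ otherwise. This yields $\sN\leq C(N(0)+\sM+(\sM\sN)^{1/2})$, that is,
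\[
\sN\leq C(N(0)+\sM).
\]

Let $w^J$ be the projection of $w$ on $\varphi_1,\dots,\varphi_J$. Then $\|w-w^J\|\leq\kappa_J\|w\|_{H^1}$ with $\kappa_J\to0$. Writing $\int\tilde\rho|w|^2=\int\tilde\rho w\cdot w^J+\int\tilde\rho w\cdot(w-w^J)$, we obtain
\[
\|w\|\leq C\sum_{j\leq J}\big|[D,\Phi_j]\big|+C\kappa_J\|w\|_{H^1}.
\]
By \eqref{LocalH1}, the last term contributes at most $C\kappa_J\sN$ to $\sM$. It is absorbed when $J$ is large.
\end{proof}

For admissible $\gamma$, we measure the unstable part of the difference by
\[
y(t)=\sup\big\{|[D(t),\Phi]|:\Phi\in E_\gamma,\ \|\Phi\|_X\leq1\big\}\leq CN(t).
\]

\begin{proposition}\label{PropCone}
Let $\gamma$ be admissible. There are $\epsilon_\gamma>0$ and $C$, independent of $T$, with the following property. If $\epsilon\leq\epsilon_\gamma$, and $d(t)\leq\epsilon$ and $\|h\|_{L^2(I_t)}\leq\epsilon$ for all $t\in[0,T]$, then
\begin{align}
\sup_{0\leq t\leq T}e^{-\gamma t}N(t)&\leq CN(0)+Ce^{-\gamma T}y(T),\label{ConeA}\\
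y(0)&\leq Ce^{-\gamma T}y(T)+C\epsilon N(0).\label{ConeB}
\end{align}
\end{proposition}

\begin{proof}
We take $\epsilon_\gamma\leq\min(1,\gamma/2)$. By \eqref{LocalH1}, $\int_{I_t}R\leq C\epsilon e^{\gamma t}\sN$ for $t\leq T$. For $\Phi\in E_\gamma$, apply \eqref{Duhamel} on $[t,T]$ to $e^{-(T-t)\cL}\Phi$. With \eqref{Fast} this gives
\[
y(t)\leq Ce^{-\gamma_+(T-t)}y(T)+C\int_t^Te^{-\gamma_+(\tau-t)}R(\tau)\,d\tau.
\]
Since $\gamma_+>\gamma$, summation over unit intervals yields
\begin{equation}\label{Backward}
e^{-\gamma t}y(t)\leq Ce^{-\gamma T}y(T)+C\epsilon\sN.
\end{equation}
Next apply \eqref{Duhamel} on $[0,t]$ to $(1-P_\gamma)\Phi_j$, $j\leq J$. By \eqref{Slow} and $\gamma_-<\gamma$,
\[
\big|[D(t),(1-P_\gamma)\Phi_j]\big|\leq Ce^{\gamma_-t}N(0)+C\int_0^te^{\gamma_-(t-\tau)}R(\tau)\,d\tau\leq Ce^{\gamma t}(N(0)+\epsilon\sN).
\]
Also $|[D(t),P_\gamma\Phi_j]|\leq Cy(t)$. Lemma \ref{LemFinite} and \eqref{Backward} therefore give
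\[
\sN\leq CN(0)+Ce^{-\gamma T}y(T)+C\epsilon\sN.
\]
For small $\epsilon_\gamma$ this is \eqref{ConeA}. Inserting it in \eqref{Backward} at $t=0$ gives \eqref{ConeB}.
\end{proof}

\subsection{Proof of Theorem \ref{ThmNonlinear}}

We take $(\rho,u)=(\rho_0,0)$ and $(\tilde\rho,\tilde u)=(\rho^\delta,u^\delta)$. Then $h=0$, $d=N$, and $N(0)$ is a fixed positive multiple of $\delta$. Constants may now depend on $(\sigma_0,u_0)$. With $\ell$ as in \eqref{LinDuality},
\begin{equation}\label{InitialPairing}
[D(0),\Phi]=\delta\ell(\Phi)+O(\delta^2\|\Phi\|_X).
\end{equation}

\emph{Step 1: exponential growth.} Let $\gamma\in(0,\lambda)$ be admissible. If $\ell$ vanished on $E_\gamma$, then \eqref{LinDuality} and \eqref{Slow} would give $\|u^\lin(t)\|\leq Ce^{\gamma t}$, which is false. So \eqref{InitialPairing} shows that $y(0)\geq\theta N(0)$ for small $\delta$, with $\theta>0$ independent of $\delta$.

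Choose $\eta_\gamma\leq\epsilon_\gamma$ so small that the last term of \eqref{ConeB}, with $\epsilon=\eta_\gamma$, is at most $\theta N(0)/2$. If $N\leq\eta_\gamma$ on $[0,T]$, we get $N(0)\leq Ce^{-\gamma T}y(T)$. Then \eqref{ConeA} gives
\begin{equation}\label{Growth}
N(t)\leq Ce^{-\gamma(T-t)}N(T)\qquad(0\leq t\leq T).
\end{equation}
Hence the continuous function $N$ first reaches $\eta_\gamma$ at a time $T_\gamma\leq\gamma^{-1}|\log\delta|+C$.

\emph{Step 2: escape of the velocity.} Fix one admissible $\gamma_0\in(0,\lambda)$, and put $T_*=T_{\gamma_0}$ and $\eta_*=\eta_{\gamma_0}$. Let $M=\sup_{t\leq T_*}\|u^\delta(t)\|$. By \eqref{Product}, \eqref{LocalH1} and \eqref{Growth}, we have $\int_0^{T_*}\|u^\delta\|_{L^4}\,dt\leq C(M\eta_*)^{1/2}$. Then \eqref{D2} gives
\[
\eta_*=N(T_*)\leq N(0)+M+C(M\eta_*)^{1/2}.
\]
For small $\delta$ it follows that $M\geq\epsilon_0$, with $\epsilon_0>0$ independent of $\delta$. Thus $T^\delta\leq T_*$.

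For any other admissible $\gamma<\lambda$ we may assume $\eta_\gamma\leq\eta_*$. Applying \eqref{Growth} with $\gamma_0$, $t=T_\gamma$ and $T=T_*$ shows that $T_*-T_\gamma$ is bounded independently of $\delta$. So $\limsup T^\delta/|\log\delta|\leq1/\gamma$, and we let $\gamma\to\lambda$.

\emph{Step 3: lower bound for the escape time.} Let $\beta>\Lambda/2$ be such that $\|u^\lin(t)\|\leq Ce^{\beta t}$, and put $\sN(t)=\sup_{s\leq t}e^{-\beta s}N(s)$. By \eqref{LocalH1}, $\int_{I_t}R\leq C\sN(t)^2e^{2\beta t}$. By \eqref{Slow}, $\|e^{t\cL}\Phi_j\|_*\leq C_je^{\Lambda't}$ for some $\Lambda'<2\beta$. Hence \eqref{Duhamel}, \eqref{InitialPairing} and \eqref{LinDuality} give
\begin{equation}\label{Quadratic}
\Big|\int\rho^\delta u^\delta(t)\cdot\varphi_j-\delta m(u^\lin(t),\varphi_j)\Big|\leq C_j(\delta^2+\sN(t)^2)e^{2\beta t}.
\end{equation}
Lemma \ref{LemFinite} with $\gamma=\beta$ now yields $\sN(t)\leq C\delta+C(\delta^2+\sN(t)^2)e^{\beta t}$. By continuity in $t$, there is $\epsilon'>0$ such that
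\begin{equation}\label{Upper}
N(t)\leq C\delta e^{\beta t}\qquad\text{as long as }\delta e^{\beta t}\leq\epsilon'.
\end{equation}
Thus $T^\delta\geq\beta^{-1}|\log\delta|-C$. Every $\beta>\max(\lambda,\Lambda/2)$ is allowed, so (1) is proved.

\emph{Step 4: proof of (2).} Now $\beta=\lambda$ is allowed, and \eqref{Upper} is the upper bound. Choose $j$ with $m(u_*,\varphi_j)\neq0$. By \eqref{Quadratic} and \eqref{Upper},
\[
C\|u^\delta(t)\|\geq\delta e^{\lambda t}\big(|m(u_*,\varphi_j)|-o(1)-C\delta e^{\lambda t}\big),
\]
where $o(1)\to0$ as $t\to\infty$, independently of $\delta$. This is the lower bound.

If $\Div(\rho_0u_*)\neq0$, choose a smooth $\psi$ with $m(u_*,\nabla\psi)=1$. Choose a finite combination $f$ of the $\varphi_j$ with $\|\Pi\nabla\psi-f\|\leq\kappa$. By \eqref{Product}, replacing $\rho^\delta$ by $\rho_0$ in $\int_0^t\int\rho^\delta u^\delta\cdot\nabla\psi$ or in $\int_0^t\int\rho^\delta u^\delta\cdot f$ costs at most $C_\kappa\int_0^tR\leq C_\kappa\delta^2e^{2\lambda t}$. Hence, by \eqref{Quadratic} and \eqref{Upper},
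\[
\begin{split}
\int(\rho^\delta(t)-\rho_0)\psi&=\delta\int\sigma_0\psi+\int_0^t\!\!\int\rho^\delta u^\delta\cdot\nabla\psi\\
&=\delta e^{\lambda t}\big(\lambda^{-1}+O(\kappa)+o(1)+O_\kappa(\delta e^{\lambda t})\big).
\end{split}
\]
We conclude by choosing $\kappa$ small, then $t_0$ large and $\epsilon_1$ small.\qed

\section{Generic instability and overturning}\label{SectGeneric}

\subsection{Linearization along a solution}

Fix a solution $(\rho,u)$ and a time $T$. In this subsection constants may depend on both. In view of \eqref{Identity}, the adjoint of the equations linearized along $(\rho,u)$ is
\begin{equation}\label{EqAdjoint}
\begin{cases}
\partial_t\psi+u\cdot\nabla\psi=(\dot u+g\vec e_2)\cdot v,\\
\int\rho\big(\partial_tv+u\cdot\nabla v-(\nabla u)^Tv+\nabla\psi\big)\cdot\phi=a(v,\phi)\qquad(\phi\in V).
\end{cases}
\end{equation}
On an interval $I=[t_0,t_1]\subset[0,T]$, let
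\[
\cV_0=C(I;H)\cap L^2(I;V),\qquad\cV_1=C(I;V)\cap L^2(I;W)\cap H^1(I;H).
\]

Consider first the second equation, with $\rho\nabla\psi$ replaced by a given $f\in L^2(I;L^2)$ and with $v(t_1)\in V$ prescribed. It is a linear parabolic problem in reversed time, and we solve it by Galerkin's method. Testing with $v$ and $\partial_tv$, and using $u\in L^\infty(0,T;H^2)$ and \eqref{Stokes}, we get
\begin{equation}\label{Parabolic}
\|v\|_{\cV_0}\leq C(\|v(t_1)\|+\|f\|_{L^2(I;V')}),\qquad\|v\|_{\cV_1}\leq C(\|v(t_1)\|_{H^1}+\|f\|_{L^2(I;L^2)}).
\end{equation}
The first estimate extends the solution operator to $H\times L^2(I;V')$, and weak solutions always refer to this extension.

The first equation is solved along the flow, with $\psi$ prescribed at either endpoint $t_i$. Its right side is bounded by $C(1+h)\|v\|_{H^1}$ in $W^{1,4/3}$ and by $C(1+h)\|v\|_{H^2}$ in $H^1$. Therefore
\begin{equation}\label{Transport}
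\begin{split}
\sup_I\|\psi\|_{W^{1,4/3}}&\leq C(\|\psi(t_i)\|_{W^{1,4/3}}+\|v\|_{\cV_0}),\\
\sup_I\|\psi\|_{H^1}&\leq C(\|\psi(t_i)\|_{H^1}+\|v\|_{\cV_1}).
\end{split}
\end{equation}
The constants are independent of $I$, and $\|\rho\nabla\psi\|_{V'}\leq C\|\psi\|_{W^{1,4/3}}$. So the affine map $v\mapsto\psi\mapsto v$ has Lipschitz constant $C|I|^{1/2}$ in both $\cV_0$ and $\cV_1$. Hence there is $\tau>0$ such that, for $|I|\leq\tau$, the system \eqref{EqAdjoint} with $\psi(t_i)$ and $v(t_1)$ prescribed has a unique solution in each of the two classes.

Taking $t_i=t_1$ and iterating, we obtain bounded propagators
\[
G(s,t):(\psi,v)(t)\mapsto(\psi,v)(s),\qquad s\leq t,
\]
on $Y=W^{1,4/3}\times H$. Final values in $H^1\times V$ give solutions with the regularity required in \eqref{Identity}. The pairing
\[
[(r,w),(\psi,v)]_t=\langle r,\psi\rangle+\int\rho(t)\,w\cdot v
\]
identifies $Z\times H$ with the dual of the reflexive space $Y$. We define $S(t,s)$ on $Z\times H$ by $[S(t,s)\zeta,\Phi]_t=[\zeta,G(s,t)\Phi]_s$. Then $S(t,0)=S(t,s)S(s,0)$.

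\begin{lemma}\label{LemDerivative}
Let $s\leq t$ and $\zeta\in L^\infty\times W$. Let $(\tilde\rho,\tilde u)$ be the solution equal to $(\rho,u)(s)+\delta\zeta$ at time $s$. As $\delta\to0^+$, $\delta^{-1}D(t)\to S(t,s)\zeta$ weakly in $Z\times H$, and
\[
\delta^{-1}[D(t),\Phi]\to[S(t,s)\zeta,\Phi]_t\qquad(\Phi\in H^1\times V).
\]
\end{lemma}

\begin{proof}
By \eqref{Lipschitz}, $N$ and $\|w\|_{L^2(s,t;H^1)}$ are $O(\delta)$. At each time, $r$ is bounded in $L^\infty$ and tends to zero in $Z$, hence weakly in $L^2$. The norms $\|\tilde\rho\|$ and $\|\rho\|$ are conserved and differ by $O(\delta)$. So $r\to0$ in $L^2$, and thus in $L^4$.

Let $(\psi,v)$ solve \eqref{EqAdjoint} with value $\Phi\in H^1\times V$ at time $t$. The function $F=\partial_tv+u\cdot\nabla v-(\nabla u)^Tv+\nabla\psi$ belongs to $L^2(s,t;L^2)$, and \eqref{Identity} becomes
\[
\frac d{dt}[D,(\psi,v)]=\int r\,w\cdot F+\int\tilde\rho\,w\cdot(w\cdot\nabla v).
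\]
The right side is at most $\|r\|_{L^4}\|w\|_{L^4}\|F\|+C\|w\|_{L^4}^2$. Its time integral is $o(\delta)$ by dominated convergence. At both endpoints, the pairings with weights $\tilde\rho$ and $\rho$ differ by $\int rw\cdot v=o(\delta)$. This proves the second claim. The first follows because $H^1\times V$ is dense in $Y$ and $\delta^{-1}D(t)$ is bounded.
\end{proof}

\begin{proposition}\label{PropDense}
The operator $S(T,0)$ has dense range in $Z\times H$.
\end{proposition}

\begin{proof}
We must show that $G(0,T)$ is injective. Let $(\psi,v)$ be a weak solution of \eqref{EqAdjoint} that vanishes at some $t_0<T$. For almost every $t_1\in(t_0,\min(T,t_0+\tau))$ we have $v(t_1)\in V$. We prove that the solution vanishes on $[t_0,t_1]$ for each such $t_1$. Continuity in time and finitely many repetitions then finish the proof.

On $[t_0,t_1]$ our solution is the unique fixed point with prescribed values $\psi(t_0)=0$ and $v(t_1)$. So $v\in\cV_1$. Applying \eqref{Parabolic} and \eqref{Transport} on $[t_0,t]$, we get
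\begin{equation}\label{Memory}
\|\psi(t)\|_{H^1}\leq C\|v(t)\|_{H^1}\qquad(t_0\leq t\leq t_1).
\end{equation}
It thus suffices to show that $v(t_1)=0$, since then \eqref{Parabolic} and \eqref{Transport} give $(\psi,v)=0$ on $[t_0,t_1]$.

Let $(\cdot,\cdot)_\rho$ be the inner product with weight $\rho(t)$, and let $a_1(v,\phi)=a(v,\phi)+c_a\int v\cdot\phi$. The field $\{u,v\}=u\cdot\nabla v-v\cdot\nabla u$ lies in $H^1$. It is divergence free, it is tangent to the walls, and it vanishes on no-slip walls. So it belongs to $V$. Integration by parts gives
\[
\int\nabla v:\nabla(u\cdot\nabla v)=\sum_{i,j,l}\int\partial_lv_i\,\partial_lu_j\,\partial_jv_i,\qquad\int_{\Sigma_\pm}v_1\{u,v\}_1=-\frac32\int_{\Sigma_\pm}\partial_1u_1\,v_1^2.
\]
The remaining terms of $a_1(v,\{u,v\})$ contain no second derivative of $v$. Hence, with $\omega=1+\|u\|_{W^{2,4}}\in L^2(0,T)$,
\begin{equation}\label{Commutator}
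|a_1(v,\{u,v\})|\leq C\omega\,a_1(v,v).
\end{equation}

Define $\Gamma(t)\in H$ by $(\Gamma,\phi)_\rho=a_1(v,\phi)$ for $\phi\in V$. By \eqref{EqAdjoint} and \eqref{Memory},
\[
\partial_tv+\{u,v\}=\Gamma+F,\qquad F\in H,\qquad\|F\|^2\leq Ca_1(v,v).
\]
Put $n=(v,v)_\rho$ and $e=a_1(v,v)$. The transport equation for $\rho$ and \eqref{Commutator} give
\[
\tfrac12n'=(v,\Gamma+F)_\rho+O(\omega n),\qquad\tfrac12e'=(\Gamma,\Gamma+F)_\rho+O(\omega e).
\]
Suppose that $v(t_1)\neq0$, and let $t_*$ be the last zero of $v$ in $[t_0,t_1]$. On $(t_*,t_1]$ put $q=e/n$. Since $(\Gamma-qv,v)_\rho=0$,
\[
\tfrac12nq'=(\Gamma-qv,\Gamma-qv+F)_\rho+O(\omega e)\geq-\tfrac14(F,F)_\rho-C\omega e\geq-C\omega e.
\]
So $q'\geq-C\omega q$, and $q$ is bounded on $(t_*,t_1]$. It follows that $n'\leq C\omega n$ there. As $n(t_*)=0$, we get $n(t_1)=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{ThmGeneric}}

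Choose $0<\gamma<\gamma'<\Lambda$ such that every number in $[\gamma,\gamma']$ is admissible. Then $E:=E_\gamma=E_{\gamma'}$ is nontrivial. We use Proposition \ref{PropCone} for both exponents, with $2K$ in place of $K$.

The set $\sT=\sT(\rho_0,K,t_0)$ is closed by \eqref{Lipschitz}. Suppose that it has an interior point $U$, and let $(\rho,u)$ be the corresponding solution. Put $s=t_0+2$. By Lemma \ref{LemSmall}, we have $\|h\|_{L^2(t,t+1)}\leq\epsilon$ for $t\geq s$, where $\epsilon=C\epsilon_0^{1/6}\geq2\epsilon_0$. We take $\epsilon_0$ so small that $\epsilon\leq\min(\epsilon_\gamma,\epsilon_{\gamma'})$. Below, constants without a subscript are independent of $U$, $t_0$ and $\epsilon_0$.

\emph{Step 1: perturbations at time $0$ grow slowly.} Let $\zeta_0\in\sD$. For small $\delta$, the datum $U+\delta\zeta_0$ belongs to $\sT$. Let $(\tilde\rho,\tilde u)$ be its solution. We may apply \eqref{ConeA} on $[s,T]$ for every $T$, and $y(T)$ stays bounded. Letting $T\to\infty$ and using \eqref{Lipschitz} on $[0,s]$, we find
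\[
N(t)\leq Ce^{\gamma(t-s)}N(s)\leq C_{U,s,\zeta_0}\,\delta e^{\gamma t}\qquad(t\geq s).
\]
By Lemma \ref{LemDerivative} and weak lower semicontinuity of the norm,
\begin{equation}\label{SlowLinear}
\|S(t,0)\zeta_0\|_{Z\times H}\leq C_{U,s,\zeta_0}\,e^{\gamma t}\qquad(t\geq s).
\end{equation}

\emph{Step 2: perturbations at time $s$.} Let $\zeta\in L^\infty\times W$ and $T>s$. Let $(\tilde\rho,\tilde u)$ now be the solution equal to $(\rho,u)(s)+\delta\zeta$ at time $s$. By \eqref{Lipschitz}, we have $d\leq2\epsilon_0$ on $[s,T]$ for small $\delta$. Apply \eqref{ConeB} with exponent $\gamma'$, divide by $\delta$, and let $\delta\to0$. Since $E\subset H^1\times V$ is finite dimensional, Lemma \ref{LemDerivative} gives
\begin{equation}\label{ConeLinear}
|[\zeta,\Phi]_s|\leq Ce^{-\gamma'(T-s)}\|S(T,s)\zeta\|_{Z\times H}+C\epsilon\|\zeta\|_{Z\times H}
\end{equation}
for all $\Phi\in E$ with $\|\Phi\|_X=1$. By density, \eqref{ConeLinear} holds for every $\zeta\in Z\times H$.

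\emph{Step 3: the contradiction.} Take $\zeta=S(s,0)\zeta_0$ in \eqref{ConeLinear}, with $\zeta_0\in\sD$, and let $T\to\infty$. By \eqref{SlowLinear} and $\gamma<\gamma'$,
\[
|[\zeta,\Phi]_s|\leq C\epsilon\|\zeta\|_{Z\times H}.
\]
Such $\zeta$ are dense by Proposition \ref{PropDense}, so this inequality holds on all of $Z\times H$. Fix one unit vector $\Phi=(\psi,v)\in E$ and take $\zeta=\Phi$. We get $\|\psi\|^2+K^{-1}\|v\|^2\leq C\epsilon$. This is false if $\epsilon_0$ is small enough, depending only on $\rho_0$, $K$ and the physical parameters.\qed

\subsection{Proof of Theorem \ref{ThmOverturn}}

\emph{Step 1: decay of the velocity.} By \eqref{E0} and coercivity, $u\in L^\infty(0,\infty;H)\cap L^2(0,\infty;V)$. Since $\|u\|_{H^1}^2\leq C(\cE+C)$, Gronwall's inequality in \eqref{E1} gives $u\in L^\infty(0,\infty;V)$ and $\partial_tu\in L^2(0,\infty;H)$. Hence $\|u(t)\|\to0$. By Lemma \ref{LemSmall}, $u$ is bounded in $H^2$, and $\|u\|_{H^1}$ and $\|\partial_tu\|$ tend to zero. As $\|u\cdot\nabla u\|\leq C\|u\|_{H^2}\|u\|_{H^1}$, the function $\|\dot u\|$ is square integrable on $(0,\infty)$ and tends to zero, outside a null set of times.

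\emph{Step 2: limit points are stratified.} Take $\phi=(-\partial_2f,\partial_1f)$ with $f\in C_c^\infty(\Omega)$ in \eqref{EqWeak}. Step 1 gives $\int\rho(t)\partial_1f\to0$. So every weak-$*$ limit point of $\rho(t)$ depends only on $x_2$.

\emph{Step 3: there is only one limit point.} Let $F=F(x_2)$ be such that $\chi:=F'\in C_c^\infty((-1,1))$. Define
\[
\Psi(t,x)=-\int_{-1}^{x_2}u_1(t,x_1,z)\,dz,\qquad\phi=(\chi u_1-\chi'\Psi,\ \chi u_2).
\]
Since $\partial_1\Psi=u_2$, the field $\phi$ is divergence free. It belongs to $V$, and $\|\phi\|_{H^1}\leq C_F\|u\|_{H^1}$. By the transport equation and \eqref{EqWeak},
\[
g\frac d{dt}\int\rho F=g\int\rho\chi u_2=g\int\rho\phi_2=-a(u,\phi)-\int\rho\dot u\cdot\phi.
\]
The right side is bounded by $C_F(\|u\|_{H^1}^2+\|\dot u\|^2)$, which is integrable on $(0,\infty)$. Hence $\int\rho(t)F$ converges. Such functions $F$ are dense in $L^1((-1,1))$, so the stratified limit point is unique. This proves (1). By compactness, $\rho(t)\to\rho_\infty$ strongly in $Z$.

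\emph{Step 4: generic limits are stably stratified.} For an integer $K\geq1$, let $\mathcal P_K$ be the set of profiles with values in $[K^{-1},K]$ that are not nonincreasing. Each $\rho_*\in\mathcal P_K$ has $\Lambda>0$ by Theorem \ref{ThmLinear}, so Theorem \ref{ThmGeneric} provides a radius $\epsilon_0(\rho_*,K)$. Since $Z$ is separable, there are countably many $\rho_{K,i}\in\mathcal P_K$ such that the open balls of $Z$ with centers $\rho_{K,i}$ and radii $\frac12\epsilon_0(\rho_{K,i},K)$ cover $\mathcal P_K$.

Consider a datum in $\sD_+$ whose limit $\rho_\infty$ is not nonincreasing. Choose $K$ with $K^{-1}\leq\rho^\ini\leq K$. Then $\rho_\infty\in\mathcal P_K$, so it lies in one of these balls. By (1), the datum belongs to $\sT(\rho_{K,i},K,n)$ for some $i$ and some integer $n$. These sets are nowhere dense and there are countably many of them. This proves the first part of (2).

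Finally, $\overline{\rho(t)}$ and $\|\rho(t)\|$ are conserved. Therefore
\[
\begin{split}
\|\rho(t)-\rho_0\|^2={}&\|\rho^\ini-\overline{\rho^\ini}\|^2+\|\rho_0-\overline{\rho_0}\|^2+|\Omega|\,(\overline{\rho^\ini}-\overline{\rho_0})^2\\
&-2\int\rho(t)(\rho_0-\overline{\rho_0}).
\end{split}
\]
The last integral tends to $\int\rho_\infty(\rho_0-\overline{\rho_0})$. By Chebyshev's inequality this is nonpositive when $\rho_\infty$ is nonincreasing and $\rho_0$ is nondecreasing. Hence \eqref{Distance} holds.\qed

\appendix

\section{Global existence and uniform estimates}\label{AppGlobal}

\begin{proof}[Proof of Proposition \ref{PropGlobal}]
We use the standard semi-Galerkin scheme; see \cite{AKM90}, and \cite{JW25} for the corresponding result with no-slip walls. The velocity is sought in the span of finitely many eigenfunctions of $a$ in the unweighted space $H$, and the transport equation is solved exactly. The following computations are valid for these approximations. Put $z=\partial_tu$.

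The choice $\phi=u$ in \eqref{EqWeak} gives \eqref{E0}, hence local bounds in $L^\infty(H)\cap L^2(V)$. By \eqref{Product}, $\|u\cdot\nabla u\|^2\leq C\|u\|\,\|u\|_{H^1}^2\|u\|_{H^2}$. So \eqref{Stokes} with $p=2$ and Young's inequality give
\begin{equation}\label{H2}
\|u\|_{H^2}\leq C\big(1+\|z\|+\|u\|_{H^1}+\|u\|\,\|u\|_{H^1}^2\big).
\end{equation}
The choice $\phi=z$ gives
\[
\int\rho|z|^2+\cE'=-\int\rho(u\cdot\nabla u)\cdot z+g\int\rho\,u\cdot\nabla u_2.
\]
When $\|u\|\leq R$, we have $\|u\cdot\nabla u\|^2\leq C_R\|u\|_{H^1}^2(1+\|z\|+\|u\|_{H^1}^2)$, and \eqref{E1} follows. By Gronwall's inequality, $u$ is locally bounded in $L^\infty(V)$.

Now differentiate \eqref{EqWeak} in time and take $\phi=z$. This yields
\[
\frac12\frac d{dt}\int\rho|z|^2+a(z,z)=-\int\rho(z\cdot\nabla u)\cdot z-\int\rho\,u\cdot\nabla\big((z+u\cdot\nabla u+g\vec e_2)\cdot z\big).
\]
Suppose that $\|u\|_{H^1}\leq R_1$. By \eqref{Product} and $H^1\subset L^6$, the right side is bounded by
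\[
C_{R_1}\big(\|z\|\,\|z\|_{H^1}+\|z\|^{1/2}\|z\|_{H^1}^{3/2}+\|u\|_{H^1}^2\|u\|_{H^2}\|z\|_{H^1}+\|u\|\,\|z\|_{H^1}\big).
\]
With \eqref{H2} and \eqref{Garding} we obtain
\begin{equation}\label{E2}
\frac d{dt}\int\rho|z|^2+c\|z\|_{H^1}^2\leq C_{R_1}(\|z\|^2+\|u\|_{H^1}^2).
\end{equation}
The equation at $t=0$ gives $\|z(0)\|\leq C(1+\|u^\ini\|_{H^2}^2)$. So $z$ is locally bounded in $L^\infty(H)\cap L^2(V)$, and $u$ in $L^\infty(W)$.

The approximate velocities are therefore precompact in $C([0,T];V)$, and the densities are bounded. We pass to the limit in the conservative form of the equations. For the limit, \eqref{Stokes} with $p=4$ gives
\begin{equation}\label{W24}
\|u\|_{W^{2,4}}\leq C(1+\|z\|_{H^1}+\|u\|_{H^2}^2).
\end{equation}
Thus $u\in L^2_{\rm loc}(C^1(\overline\Omega))$, and the density is transported by its flow. The limit is regular enough to be tested with $u$ and $z$, so it satisfies \eqref{E0} and \eqref{E1}. Uniqueness follows from \eqref{Lipschitz}, whose proof uses only the stated regularity.
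\end{proof}

\begin{proof}[Proof of Lemma \ref{LemSmall}]
The approximations converge locally uniformly in $H$. So we may argue on them, on bounded time intervals and with $2\epsilon$ in place of $\epsilon$.

By \eqref{E0} and \eqref{Garding}, $\int_t^{t+1}\|u\|_{H^1}^2\leq C\epsilon$ for $t\geq t_0$. For a suitable $C_1$, the function $\cE_1=\cE+C_1\epsilon$ satisfies $c\|u\|_{H^1}^2\leq\cE_1\leq C(\|u\|_{H^1}^2+\epsilon)$. Integrate \eqref{E1} by Gronwall's inequality from a starting time in $[t-1,t]$, and average over that time. We get
\[
\|u(t)\|_{H^1}^2+\int_t^{t+1}\|z\|^2\leq C\epsilon\qquad(t\geq t_0+1).
\]
The same argument applied to \eqref{E2} gives
\[
\|z(t)\|^2+\int_t^{t+1}\|z\|_{H^1}^2\leq C\epsilon\qquad(t\geq t_0+2).
\]
Then $\|u\|_{H^2}\leq C$ by \eqref{H2}. These bounds pass to the limit. By \eqref{W24} and the Gagliardo--Nirenberg inequality,
\[
\|u\|_{W^{1,\infty}}\leq C\|u\|_{H^1}^{1/3}\|u\|_{W^{2,4}}^{2/3}\leq C\epsilon^{1/6}(1+\|z\|_{H^1}).
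\]
Since $\|\dot u\|_{H^1}\leq\|z\|_{H^1}+C\|u\|_{W^{1,\infty}}\|u\|_{H^2}$, the bound on $h$ follows.
\end{proof}

\section{Proof of Corollary \ref{CorCriterion}}

Suppose that $\rho_0$ is not nonincreasing. Theorem \ref{ThmLinear} gives a real mode $v\in W$ with characteristic value $\lambda_1>0$. Then $\Phi=(\psi,v)$, with $\psi=-g\lambda_1^{-1}v_2$, is an eigenvector of $\cL$. For the initial value $(0,v)$, \eqref{EqLin} and \eqref{LinDuality} give
\[
\int_0^tm(u^\lin(s),\nabla\psi)\,ds+m(u^\lin(t),v)=e^{\lambda_1t}m(v,v).
\]
So $u^\lin$ grows exponentially, and Theorem \ref{ThmNonlinear} gives instability.

Next let
\[
a_0(\theta)=\mu\int_{-1}^1(\theta')^2dx_2-\xi_+\theta(1)^2-\xi_-\theta(-1)^2,
\]
with $\theta=0$ on no-slip walls. We have $a(v,v)\geq\int_{2\pi L\bT}a_0(v_1(x_1,\cdot))\,dx_1$, with equality for shear flows. So $a\geq0$ if and only if $a_0\geq0$. If this fails, $a_0$ has a negative eigenvalue $-\lambda$ relative to $\int_{-1}^1\rho_0\theta^2dx_2$, with eigenfunction $\theta$. Then $(\rho_0,\delta e^{\lambda t}\theta(x_2)\vec e_1)$ is an exact solution of \eqref{EqNS}--\eqref{EqBC}, and the equilibrium is unstable. For given boundary values, $a_0$ is minimized by an affine function. Hence, for finite $\xi_\pm$, $a_0\geq0$ exactly when the matrix
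\[
\begin{pmatrix}\mu/2-\xi_+&-\mu/2\\-\mu/2&\mu/2-\xi_-\end{pmatrix}
\]
is positive semidefinite. This is the stated condition.

Finally, suppose that $\rho_0$ is nonincreasing and $a\geq0$. We use a standard rearrangement argument. Assume $\|\rho^\ini-\rho_0\|+\|u^\ini\|\leq\delta\leq1$, and let $\hat\rho(t)$ be $\rho_0$ transported by the flow of $u$. Then $\|\rho(t)-\hat\rho(t)\|\leq\delta$, and \eqref{E0} gives
\[
\frac12\int\rho|u|^2+g\int(\hat\rho-\rho_0)x_2\leq C\delta.
\]
For $s>0$, the set $\{\rho_0>s\}$ has the form $\{x_2<c_s\}$, and it has the same measure as $\{\hat\rho>s\}$. Let $B_s$ be the symmetric difference of these two sets. Then
\[
\int(\hat\rho-\rho_0)x_2=\int_0^K\!\!\int_{B_s}|x_2-c_s|\,dx\,ds\geq c\int_0^K|B_s|^2ds\geq\frac cK\|\hat\rho-\rho_0\|_{L^1}^2.
\]
Since the densities are bounded, $\|\rho(t)-\rho_0\|+\|u(t)\|\leq C\delta^{1/4}$ for all $t$.\qed

\end{document}
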